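# Signature for flat unitary bundles over manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Pansu and Wan expressed the signature of a flat $\mathrm U(p,q)$-bundle over a surface through the Toledo invariant and a rho invariant of the boundary. We prove such a formula for compact manifolds of every even dimension, with no assumption on the boundary or on the holonomy. The interior term is continuous in the holonomy and multiplicative under finite coverings. When the boundary holonomy is amenable, as it always is for surfaces, this term is a characteristic number defined by bounded cohomology, and also a difference of $L^2$-signatures. In that case we compute the rho invariant by a reduction formula which takes the place of the Jordan normal form.

## Introduction

### 0.1. Motivation

Manifolds are smooth, compact and oriented. A *flat Hermitian bundle* is a flat complex vector bundle $E$ with a parallel nondegenerate Hermitian form $\Omega$ of type $(p,q)$. We put $n=p+q$ and $G=\mathrm U(p,q)$, and we write $\phi$ for the holonomy.

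Over a surface $\Sigma$, I. Kim, P. Pansu and X. Wan [KPW, Theorems 1 and 2] proved that
$$\operatorname{sign}(\Sigma,E)=-2\,\mathrm T(\Sigma,\phi)+\sum_{c\subset\partial\Sigma}\rho(\phi(c)),\tag{0.1}$$
and they computed the class function $\rho$. Here $\mathrm T$ is the Toledo invariant of M. Burger, A. Iozzi and A. Wienhard [BIW]. It is continuous in $\phi$ and multiplicative under finite coverings. Thus $\rho$ accounts both for the jumps of the signature and for its failure to be multiplicative. The sequels [KPW2, KPW3] determine the possible values of the signature, again over surfaces.

Now let $M$ have dimension $2m\ge 2$. Choose a Riemannian metric $g$ and a splitting $J$ of $E$ into a positive and a negative subbundle. The Atiyah–Patodi–Singer theorem gives
$$s(M,E):=\operatorname{sign}(M,E)-(p-q)\operatorname{sign}(M)=\int_M L(g)\wedge\omega_J-\xi(\partial M,E).\tag{0.2}$$
Here $L(g)$ is the Hirzebruch form, $\omega_J$ is a Chern character form, and $\xi(N,E)=\eta(N,E)-(p-q)\eta(N,\mathbb C)$; see Section 1.

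The two terms on the right are independent of $g$ and $J$ if $M$ is closed [Lu] or if $\Omega$ is definite [APS, II]. In general they are not. W. Neumann [Ne] studied signature defects for special holonomy groups, notably abelian ones. J. Lott [Lo] and U. Bunke and X. Ma [BM] obtain real invariants of odd-dimensional manifolds by including a primitive of the Chern character form in the data. In [KPW] such a primitive comes from a fixed point of the boundary holonomy, which is cyclic. For $m>1$ the boundary holonomy can be Zariski dense, and a primitive need not exist.

### 0.2. Main result

We use the finite coverings of the boundary instead. For a closed connected manifold $N$ of dimension $2m-1$, put
$$\xi^{(2)}(N,E)=\lim_{N'}\frac{\xi(N',E)}{\deg(N'/N)}.\tag{0.3}$$
The limit is over the directed set of connected finite regular coverings, with all data pulled back. We call a holonomy *amenable* if its image lies in a closed amenable subgroup of $G$.

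**Theorem 1.** *The limit (0.3) always exists. Let $E$ be a flat Hermitian bundle over a connected manifold $M$ of dimension $2m$. The numbers*
$$\rho(N,E)=\xi^{(2)}(N,E)-\xi(N,E),\qquad \mathcal T(M,E)=\int_ML(g)\wedge\omega_J-\sum_{N\subset\partial M}\xi^{(2)}(N,E)$$
*are independent of $g$ and $J$, and*
$$\operatorname{sign}(M,E)=(p-q)\operatorname{sign}(M)+\mathcal T(M,E)+\sum_{N\subset\partial M}\rho(N,E),$$
*where $N$ runs over the boundary components. Moreover:*

1. *$\mathcal T(M,E)$ is continuous on $\operatorname{Hom}(\pi_1M,G)$. There are constants depending only on the manifolds such that $|\mathcal T(M,E)|\le C_M\,n$ and $|\rho(N,E)|\le C_N\,n$.*
2. *$\mathcal T$ is multiplicative under finite coverings and additive under gluing along boundary components.*
3. *If each boundary component has amenable holonomy, then*
$$\mathcal T(M,E)=\langle L(M)\cup[\omega]_\phi,[M,\partial M]\rangle,$$
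*where $[\omega]_\phi\in H^*(M,\partial M;\mathbb R)$ is the relative class determined by any continuous bounded representative of the Chern character class $\omega$ (Subsection 3.3).*

For $m=1$, item (3) always applies and gives $\mathcal T=-2\mathrm T$. The formula is then (0.1).

Next we compute $\rho$. For a definite bundle $F$, let $\rho^{\mathrm{APS}}(N,F)$ be the value of $\xi$ on $F$ equipped with its positive form. This is the invariant of [APS, II]. Put $\varepsilon=1$ for $m$ even and $\varepsilon=i$ for $m$ odd. A flat isotropic subbundle $W\subset E$ defines a Hermitian form on $H^{m-1}(N;E/W)$,
$$\beta_W(x,y)=-\varepsilon\int_N\Omega(x\wedge dy),$$
where classes are represented by $E$-valued forms whose differentials are $W$-valued.

**Theorem 2.** *Let $E$ be a flat Hermitian bundle over a closed connected manifold $N$ of dimension $2m-1$.*

1. *$\rho$ is additive under orthogonal sums and changes sign with $\Omega$.*
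2. *If $\Omega$ is positive definite, then $\rho(N,E)=-\rho^{\mathrm{APS}}(N,E)$.*
3. *For every flat isotropic subbundle $W$,*
$$\rho(N,E)=\rho(N,W^\perp/W)+\operatorname{sign}\beta_W.$$
4. *If the holonomy is amenable, then over some finite regular covering $N'$ there is a $W$ such that $W^\perp/W$ is the orthogonal sum of a positive and a negative flat bundle $E_\pm$. One has*
$$\rho(N',E)=\rho^{\mathrm{APS}}(N',E_-)-\rho^{\mathrm{APS}}(N',E_+)+\operatorname{sign}\beta_W,$$
*and $\rho(N,E)-\rho(N',E)/\deg(N'/N)$ is the rational signature defect (3.1).*

Let $\operatorname{sign}^{(2)}(M,E)$ and $b^{(2)}_m(M)$ be the limits of $\operatorname{sign}(M',E)/\deg(M'/M)$ and $b_m(M')/\deg(M'/M)$ over the finite regular coverings of $M$. These are $L^2$-invariants of its maximal residually finite covering.

**Theorem 3.** *If each boundary component of $M$ has amenable holonomy, then*
$$\mathcal T(M,E)=\operatorname{sign}^{(2)}(M,E)-(p-q)\operatorname{sign}^{(2)}(M).$$
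*In particular, $\mathcal T$ is then invariant under oriented homotopy equivalences of pairs, and*
$$|\mathcal T(M,E)|\le 53\,m\,\min\{p,q\}\;b_m^{(2)}(M).$$

### 0.3. Other groups of Hermitian type

For $\mathrm{SO}_0(k,2)$ the signature used in [KPW] vanishes, and its authors ask for a substitute. The spin representation supplies one, and the exceptional groups are treated in the same way. This needs only (0.1) and a count of weights.

**Theorem 4.** *Let $V$ be the spin representation of $\mathrm{Spin}_0(k,2)$, $k\ge3$, of dimension $2^{\lfloor k/2\rfloor+1}$, or the $27$-dimensional representation of $E_{6(-14)}$, or the $56$-dimensional representation of $E_{7(-25)}$. Let $c=2^{\lfloor k/2\rfloor-1}$, $4$, $8$ respectively. There is an invariant Hermitian form on $V$ such that, for every representation $\phi$ of $\pi_1\Sigma$ in the group,*
$$\operatorname{sign}(\Sigma,V_\phi)=-2c\,\mathrm T(\Sigma,\phi)+\sum_{N\subset\partial\Sigma}\rho(N,V_\phi).$$

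When $\partial\Sigma\ne\emptyset$, every representation in $\mathrm{SO}_0(k,2)$ lifts to the spin group, with the same Toledo invariant.

### 0.4. Final remarks

Several ideas below are borrowed. Limits of eta invariants and signatures along finite coverings go back to Cheeger–Gromov [CG] and Lück–Schick [LS]. Lemma 3.1 uses the mitoses of Baumslag–Dyer–Heller [BDH]; Chang–Weinberger [CW] and Cha [Ch] applied such embeddings to Cheeger–Gromov invariants. Theorem 2(3) is a counterpart of the jump formula of Farber–Levine [FL] and of the Lagrangian reduction in [BM]. For closed manifolds, Gromov [Gr] used twisted signatures to bound Betti numbers from below.

The constant $53m$ is not optimal. For $m=1$ the best constant is $2$ [BIW], and we do not know it for $m>1$. The inequality fails without amenability (Remark 5.1). Also, Theorem 2 reduces $\rho$ to irreducible bundles, but it does not evaluate it on those with nonamenable holonomy.

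### 0.5. Organization of the paper

Section 1 proves (0.2) and gives a matrix description of the signature. Section 2 treats towers of coverings. Theorem 1 is proved in Section 3, Theorem 2 in Section 4, Theorem 3 in Section 5 and Theorem 4 in Section 6.

## 1. The signature of a flat Hermitian vector bundle

This section gives two expressions for the signature, one analytic and one combinatorial.

### 1.1. Definition of signature

We take $\Omega$ linear in the first variable. Then $\operatorname{sign}(M,E)$ is the signature of the possibly degenerate Hermitian form
$$Q(a,b)=\varepsilon\int_M\Omega(a\wedge b)\quad\text{on }H^m(M,\partial M;E),$$
and $\operatorname{sign}(M)=\operatorname{sign}(M,\mathbb C)$.

For any subspace $U$ of a finite-dimensional Hermitian space $V$, degenerate or not,
$$\operatorname{sign}V=\operatorname{sign}U+\operatorname{sign}U^\perp.\tag{1.1}$$
To see this, divide by the radical of $V$ and reduce by the isotropic subspace $U\cap U^\perp$.

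### 1.2. A formula for signature

A *splitting* is an orthogonal decomposition $E=E^+\oplus E^-$ into smooth positive and negative subbundles. Let $J=\pm1$ on $E^\pm$, and let $h=\Omega(J\cdot,\cdot)$. Splittings correspond to equivariant maps $f$ from the universal cover to the symmetric space $\mathscr X$ of $G$.

Write the flat connection as $\nabla^J+\theta$, where $\nabla^J$ preserves $E^\pm$ and $\theta$ exchanges them. The curvature of $\nabla^J$ is $-\theta\wedge\theta$. Put
$$\omega_J=\sum_{k\ge1}2^k\big(\operatorname{ch}_k(E^+,\nabla^J)-\operatorname{ch}_k(E^-,\nabla^J)\big).$$
Then $\omega_J=f^*\omega$ for a $G$-invariant form $\omega$ on $\mathscr X$. Its component of degree $2$ is $-1/\pi$ times the normalized Kähler form [KPW, §3.4].

We always take $g$ and $J$ of product type near the boundary. Let $\tau$ be the chirality involution on forms, normalized by $\varepsilon\,a\wedge\overline{\tau a}=|a|^2\mathrm{vol}$ in degree $m$. The operator $D=d+d^*$, formed with $g$ and $h$, anticommutes with $\tau\otimes J$.

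Near a boundary component $N$ its positive part is $\sigma(\partial_u+B)$, where $u$ is the inward coordinate and $\sigma$ is a bundle isomorphism. The self-adjoint operator $B$ acts on all $E$-valued forms on $N$ and depends only on the data on $N$. Its square is the Hodge Laplacian, so $\ker B\cong H^*(N;E)$. Put $\eta(N,E)=\frac12\eta(B)$. This number changes sign when the orientation is reversed, and when $(\Omega,J)$ is replaced by $(-\Omega,-J)$.

**Proposition 1.1** (cf. [APS, Lu, Lo]). *One has*
$$\operatorname{sign}(M,E)=\int_ML(g)\wedge(p-q+\omega_J)-\eta(\partial M,E).$$
*In particular (0.2) holds.*

*Proof.* The deduction of Theorem 4.14 from Theorem 3.10 in [APS, I] uses Hodge theory on a manifold with cylindrical ends and Poincaré duality. Both hold with coefficients in $E$. Hence $\operatorname{sign}(M,E)+\eta(\partial M,E)$ is the integral of the local index density of $D$.

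Let $D_0$ be the signature operator twisted by the unitary connection $\nabla^J$. In an orthonormal frame,
$$D=D_0+\Theta,\qquad\Theta=\sum_i(e^i\wedge+\iota_{e_i})\,\theta(e_i).$$
The endomorphism $\Theta$ anticommutes with the Clifford multiplications $c(e_i)=e^i\wedge-\iota_{e_i}$. Therefore
$$D^2=D_0^2+\sum_i c(e_i)\nabla^J_{e_i}\Theta+\Theta^2.$$
The last two terms are endomorphisms of Clifford degree at most one, so they disappear under Getzler's rescaling [BGV, Chapter 4]. Thus $D$ and $D_0$ have the same index density, namely $L(g)\wedge(p-q+\omega_J)$. ∎

### 1.3. A Hermitian matrix

Fix an ordered triangulation of $M$, with $c_k$ simplices of dimension $k$ not contained in $\partial M$. Let $(C^*,\delta)$ be the relative cochain complex with coefficients in $E$. Summing over simplices extends $\Omega$ to a nondegenerate form on $C^k$.

Let $S$ be the Hermitian part of the form $\varepsilon\langle\Omega(a\cup b),[M,\partial M]\rangle$ on $C^m$. On cocycles it induces $Q$. Define a Hermitian form on $C^m\oplus C^{m+1}$ by
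$$H\big((a,x),(b,y)\big)=S(a,b)+\Omega(\delta a,y)+\Omega(x,\delta b).$$

**Lemma 1.2.** *The signature of $H$ is $\operatorname{sign}(M,E)$. Its nullity is*
$$nc+\sum_{k<m}(-1)^{m-1-k}\,b_k(\partial M;E),$$
*where $c$ is a linear combination of the $c_k$ whose coefficients depend only on $m$.*

*Proof.* The subspace $0\oplus C^{m+1}$ is isotropic, with orthogonal $\ker\delta^m\oplus C^{m+1}$. The first claim follows from (1.1).

Let $r_k$ be the rank of $\delta^k$, and let $K$ be the kernel of $H^m(M,\partial M;E)\to H^m(M;E)$, which is the radical of $Q$. The radical of $H$ projects onto the radical of $S|_{\ker\delta^m}$, with kernel $(\operatorname{im}\delta^m)^\perp$. Its dimension is therefore
$$r_{m-1}+\dim K+nc_{m+1}-r_m.$$
Put $e_k=(-1)^{m-1-k}$, and take all Betti numbers with coefficients in $E$. Then
$$r_{m-1}=\sum_{k<m}e_k\big(nc_k-b_k(M,\partial M)\big),\qquad r_m=\sum_{k>m}e_k\big(nc_k-b_k(M,\partial M)\big).$$
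The exact sequence of the pair gives
$$\dim K=\sum_{k<m}e_k\big(b_k(\partial M)-b_k(M)+b_k(M,\partial M)\big).$$
Since $b_k(M,\partial M)=b_{2m-k}(M)$, all Betti numbers cancel except those of $\partial M$. ∎

## 2. Towers of finite coverings

Here we study Betti numbers, signatures and eta invariants along a sequence of coverings.

Let $X$ be a connected manifold and $\pi=\pi_1X$. A *tower* is a decreasing sequence of normal subgroups $\pi_j\subset\pi$ of finite index $d_j$. Let $X_j$ be the corresponding coverings, and let $\Gamma=\pi/\bigcap_j\pi_j$. The tower *trivializes* a flat bundle if the holonomy factors through $\Gamma$. It is *cofinal* if every subgroup of finite index contains some $\pi_j$. Cofinal towers exist. They trivialize all flat bundles, because finitely generated linear groups are residually finite.

We use two theorems on sofic groups, stated for the residually finite group $\Gamma$.

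**Theorem 2.1.** *Let $H$ be a matrix over $\mathbb C\Gamma$, and let $\operatorname{rk}_\Gamma H$ be its von Neumann rank.*

1. ([Ja, Theorem 1.3]) *If $H_j$ is the image of $H$ in the regular representation of $\pi/\pi_j$, then $\operatorname{rank}(H_j)/d_j\to\operatorname{rk}_\Gamma H$.*
2. ([BJ, Theorem 1.1]) *If $\sigma:\Gamma\to\mathrm{GL}_k(\mathbb C)$ is a homomorphism, the substitution $\gamma\mapsto\sigma(\gamma)\gamma$ multiplies $\operatorname{rk}_\Gamma H$ by $k$.*

Apply this to cellular differentials. For any flat bundle $F$ trivialized by the tower, we get
$$\lim_j b_k(X_j;F)/d_j=\operatorname{rank}(F)\cdot b_k^{(2)}(X;\Gamma).\tag{2.1}$$

**Lemma 2.2.** *Let $X$ have dimension $2m$, and fix a tower.*

1. *For every flat Hermitian bundle $E$, the sequence $\operatorname{sign}(X_j,E)/d_j$ converges. The limit depends on the tower only through $\bigcap_j\pi_j$.*
2. *If the towers induced on the components of $\partial X$ are cofinal, the limit is continuous in the holonomy of $E$.*

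We do not assume that the tower trivializes $E$ over $X$.

*Proof.* The forms of Lemma 1.2 for the $X_j$ are the images $H_j$ of a single Hermitian matrix $H$ over $\mathbb C\Gamma$. Its entries are supported in a fixed finite set and depend continuously on $\phi$.

Let $\mu$ be the spectral measure of $H$, and let $\mu_j$ be the eigenvalue counting measure of $H_j$ divided by $d_j$. The supports are uniformly bounded and the moments converge, so $\mu_j\to\mu$ weakly. By Theorem 2.1(1), $\mu_j\{0\}\to\mu\{0\}$. The masses of the two open half-lines are lower semicontinuous and their sum converges, so each converges. This proves (1), with limit $\mu(0,\infty)-\mu(-\infty,0)$.

In case (2), Lemma 1.2 and (2.1), applied to the boundary components, show that $\mu\{0\}$ is independent of $\phi$. Since $\mu$ is weakly continuous in $\phi$, the same argument gives continuity. ∎

**Lemma 2.3.** *Let $F$ be a positive definite flat bundle over a closed connected odd-dimensional manifold $N$. For any tower trivializing $F$, one has $\rho^{\mathrm{APS}}(N_j,F)=o(d_j)$.*

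*Proof.* Let $k$ be the rank of $F$ and $\chi$ the character of its holonomy. Let $B_{j,F}$ and $B_j$ be the twisted and untwisted operators on $N_j$, and let $\hat B$ be the untwisted operator on the $\Gamma$-covering. Let $t_\gamma(t)$ be the integral, over a fundamental domain, of the pointwise trace of the kernel of $\gamma\hat Be^{-t\hat B^2}$. If $\Gamma_j$ is the image of $\pi_j$ in $\Gamma$, summing over deck transformations gives
$$\frac1{d_j}\Big(\operatorname{Tr}B_{j,F}e^{-tB_{j,F}^2}-k\operatorname{Tr}B_je^{-tB_j^2}\Big)=\sum_{1\ne\gamma\in\Gamma_j}(\chi(\gamma)-k)\,t_\gamma(t).\tag{2.2}$$
The integral of the left side against $(\pi t)^{-1/2}dt$ over $(0,\infty)$ is $2\rho^{\mathrm{APS}}(N_j,F)/d_j$.

Fix $R>0$. The off-diagonal heat kernel estimates give $|t_\gamma(t)|\le Ce^{-c|\gamma|^2/t}$ for $t\le R$ and $\gamma\neq1$, where $|\gamma|$ is the word length. Since $\bigcap\Gamma_j=\{1\}$, the integral over $(0,R)$ tends to $0$ by dominated convergence.

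A nonzero eigenvalue $\lambda$ contributes at most $e^{-R\lambda^2}$ in absolute value to the integral over $(R,\infty)$. Writing $b_*$ for the total Betti number, this part is bounded by
$$\frac{\operatorname{Tr}e^{-RB_{j,F}^2}-b_*(N_j;F)}{d_j}+k\,\frac{\operatorname{Tr}e^{-RB_j^2}-b_*(N_j)}{d_j}.$$
By (2.1) and the analogue of (2.2) for heat traces, the bound tends to
$$2k\big(\operatorname{Tr}_\Gamma e^{-R\hat B^2}-b_*^{(2)}(N;\Gamma)\big).$$
This tends to $0$ as $R\to\infty$, by the $L^2$ Hodge–de Rham theorem [Do]. ∎

## 3. Toledo invariants

We first construct $\mathcal T$ and prove its continuity for arbitrary boundary holonomy. We then compare it with bounded cohomology.

### 3.1. Existence of the limit

The aim is to find one cobordism over which every flat bundle and every finite covering of $N$ extend.

**Lemma 3.1.** *Let $\pi$ be a finitely generated group and $k\ge1$. There are a finitely generated group $A$ and a homomorphism $\iota:\pi\to A$ such that:*

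1. *$\iota_*$ vanishes on $H_i(\pi;\mathbb Q)$ for $1\le i\le k$;*
2. *every normal subgroup of finite index in $\pi$ is the preimage of one in $A$.*

*Proof.* Following [BDH], for a group $\Lambda$ put
$$\mu(\Lambda)=\big\langle\Lambda\times\Lambda,\,s,\,t\ \big|\ s(x,1)s^{-1}=(x,x),\ t(x,1)t^{-1}=(1,x)\ \ (x\in\Lambda)\big\rangle,$$
and map $\Lambda$ to $\mu(\Lambda)$ by $x\mapsto(x,1)$.

Suppose that $f:\pi\to\Lambda$ kills rational homology in degrees $1,\dots,i-1$, and let $z\in H_i(\pi;\mathbb Q)$. The Künneth formula gives $(f,f)_*z=(f,1)_*z+(1,f)_*z$. The three classes have the same image in $H_i(\mu(\Lambda);\mathbb Q)$, so this image is zero. Hence $A=\mu^k(\pi)$ satisfies (1).

Let $F$ be a finite quotient of $\Lambda$. The actions of $F$ on the set $F\times F$ through the first factor, the diagonal and the second factor are free. They are therefore conjugate by permutations. So the action of $\Lambda\times\Lambda$ on $F\times F$ extends to $\mu(\Lambda)$, and its restriction to $\Lambda$ has the same kernel as $\Lambda\to F$. Iterating gives (2). ∎

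Apply the lemma to $\pi=\pi_1N$ and $k=2m-1$. Let $u:N\to B\pi$ be the classifying map, and consider the two maps
$$(u,\iota u),\ (u,\mathrm{const}):N\to B\pi\times BA.$$
Rational oriented bordism classes are detected by the products of Pontryagin classes with classes pulled back from the target [CF]. By (1), these numbers agree for the two maps. So there are an integer $r\ge1$ and a manifold $Y\to B\pi\times BA$ with
$$\partial Y=rN\sqcup r(-N),$$
where the map is $(u,\iota u)$ on $rN$ and $(u,\mathrm{const})$ on $r(-N)$. The choice of $Y$ does not involve $E$. Every flat bundle on $N$ extends over $Y$ through $B\pi$, together with its Hermitian form and its flat subbundles.

Let $A'\subset A$ be normal of finite index. Let $Y'\to Y$ be the associated principal $A/A'$-covering, and let $N'\to N$ correspond to $\iota^{-1}A'$. Over $rN$ the covering $Y'$ consists of copies of $N'$, and over $r(-N)$ it is trivial. Formula (0.2) for $Y$ and $Y'$ gives
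$$\frac{\xi(N',E)}{\deg(N'/N)}-\xi(N,E)=\frac1r\Big(s(Y,E)-\frac{s(Y',E)}{[A:A']}\Big).\tag{3.1}$$

By Lemma 2.2(1), applied to the components of $Y$, the right side has the same limit along all cofinal sequences of subgroups $A'$. So it converges over the directed set of all $A'$. By Lemma 3.1(2) and intersection, every normal subgroup of finite index in $\pi$ contained in $\iota^{-1}A'$ is the preimage of some $A''\subset A'$. Hence the limit (0.3) exists.

The number $\rho(N,E)$ is the limit of (3.1), so it is independent of $g$ and $J$. Formula (0.2) now reads $s(M,E)=\mathcal T(M,E)+\sum_N\rho(N,E)$, and $\mathcal T$ is independent of $g$ and $J$ as well.

On a triangulated manifold, $|s|$ is at most $2n$ times the number of $m$-simplices. This gives the bounds in Theorem 1(1).

The regular coverings of $N$ which dominate a given finite covering $N_1$ are cofinal for both $N$ and $N_1$. Thus $\xi^{(2)}$ is multiplicative under finite coverings. It also changes sign with the orientation. This proves Theorem 1(2).

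### 3.2. Continuity

Choose $Y_N$ and $A_N$ as above for each component $N$ of $\partial M$, with a common $r$. Glue the ends $r(-N)$ of the $Y_N$ to $r$ copies of $M$. The resulting manifold $X$ has boundary $r\,\partial M$.

There is a map $X\to B\pi_1M$, through which $E$ extends. There is also a map $X\to\prod_NBA_N$, constant on the copies of $M$. Cofinal sequences in the groups $A_N$ define coverings $X_j\to X$, of degrees $d_j$. They induce cofinal towers on all components of $\partial X$. By (0.2),
$$\lim_j\frac{s(X_j,E)}{d_j}=r\,\mathcal T(M,E)+\sum_N\int_{Y_N}L(g)\wedge\omega_J.$$

The left side is continuous in $\phi$, by Lemma 2.2(2) applied to the components of $X$. The integral over $Y_N$ equals $s(\overline Y_N,E)$, where $\overline Y_N$ is the closed manifold obtained by identifying the two ends of $Y_N$. This is continuous by the same lemma, applied to the constant tower. Hence $\mathcal T$ is continuous, and Theorem 1(1) is proved.

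### 3.3. Relative classes from bounded cohomology

Let $\kappa$ be a form of degree $k>0$ on $\mathscr X$ which is a polynomial in the homogeneous components of $\omega$. In particular $k$ is even. The van Est isomorphism sends $\kappa$ to the class of the continuous invariant cocycle
$$I(\kappa)(x_0,\dots,x_k)=\int_{\Delta(x_0,\dots,x_k)}\kappa,$$
where $\Delta$ is the smooth simplex of Riemannian barycenters of the $x_i$.

For a semisimple group of Hermitian type, every continuous real cohomology class is bounded [HO]. Applying this to $\mathrm{PU}(p,q)$, we get a continuous $G$-invariant cochain $u$ on $\mathscr X^k$ such that
$$c=I(\kappa)+\delta u$$
is bounded. (If $pq=0$, then $\kappa=0$.)

For a closed subgroup $P\subset G$, the bounded continuous $P$-invariant cochains on $\mathscr X$ compute $H^*_{cb}(P;\mathbb R)$. This vanishes in positive degrees if $P$ is amenable [Mo, §§7.4–7.5]. In that case $c=\delta b$ for a bounded continuous $P$-invariant cochain $b$, unique up to the coboundary of such a cochain.

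We regard forms, and functions of the vertices, as smooth singular cochains. Suppose that the boundary holonomies of $M$ are amenable, and choose $b$ as above for each boundary component. The pair $(f^*c,f^*b)$ is a cocycle in the mapping cone of $C^*(M)\to C^*(\partial M)$. Its class
$$[\kappa]_\phi\in H^k(M,\partial M;\mathbb R)$$
does not depend on $b$. It does not depend on $f$ either, since equivariant maps to $\mathscr X$ are equivariantly homotopic. For surfaces this is the construction of [BIW]. We define $[\omega]_\phi$ degree by degree.

To express this class by forms, join each smooth simplex to the barycentric simplex with the same vertices by the geodesic homotopy. Integrating $\kappa$ over these homotopies gives an invariant cochain $\kappa'$ with $\kappa-I(\kappa)=\delta\kappa'$. On any closed manifold $N$ with amenable holonomy, put
$$a_J=f^*(\kappa'+b-u),\qquad\text{so that}\quad\delta a_J=f^*\kappa.$$
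By de Rham's theorem there is a form $\alpha_J$ on $N$, unique modulo exact forms, which differs from $a_J$ by a coboundary. It satisfies $d\alpha_J=f^*\kappa$, and it is natural under finite coverings.

The pairs $(f^*\kappa,a_J)$ and $(f^*c,f^*b)$ differ by $(\delta e,e|_{\partial M})$, where $e=f^*(\kappa'-u)$. Hence
$$\langle L(M)\cup[\kappa]_\phi,[M,\partial M]\rangle=\int_ML(g)\wedge f^*\kappa-\int_{\partial M}L(g)\wedge\alpha_J.\tag{3.2}$$

### 3.4. Degeneration of an amenable holonomy

**Lemma 3.2.** *A closed amenable subgroup of $G$ has a subgroup of finite index which preserves a flag of isotropic subspaces $0=W_0\subset\dots\subset W_l=W$, acts on each $W_i/W_{i-1}$ by similarities of a positive Hermitian metric, and has relatively compact image in $\mathrm U(W^\perp/W)$.*

*Proof.* In any finite-dimensional representation, an amenable group fixes a probability measure on the projective space. By Furstenberg's lemma [Zi, §3.2], either its projective image is relatively compact, or a subgroup of finite index preserves a proper nonzero subspace. By induction, some subgroup of finite index acts by similarities on all its composition factors in $\mathbb C^n$.

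Let $W$ be a maximal invariant isotropic subspace for this subgroup, and take a composition series of $W$. By maximality, every invariant subspace of $W^\perp/W$ is nondegenerate. So $W^\perp/W$ is an orthogonal sum of irreducible representations. On each of them the group acts by similarities whose determinant has modulus one, hence by isometries. ∎

**Lemma 3.3.** *Let $E\to N$ have amenable holonomy. After passing to a finite covering, there are splittings $J_s$, $0<s\le1$, with the following properties.*

1. *Up to isomorphism, $(E,J_s)$ extends to a smooth family of flat Hermitian bundles with splitting, for $0\le s\le1$. The member at $s=0$ is an orthogonal sum*
$$\overline E=E_+\oplus E_-\oplus(V\oplus V'),$$
*compatible with its splitting. Here $E_\pm$ are definite flat bundles, and $V,V'$ are flat, isotropic and $h$-orthogonal. The holonomy of $\overline E$ factors through that of $E$.*
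2. *For any $\kappa$ and $u$ as above, the forms $\alpha_{J_s}$ can be chosen to tend uniformly to $0$ as $s\to0$.*

*Proof.* By Lemma 3.2 we may assume that $\phi$ takes values in the group $P$ which preserves the flag, the conformal structures on its quotients, and a splitting of $W^\perp/W$. This group is amenable, and
$$P=(K\times Z)\ltimes U.$$
Here $U$ is the unipotent radical of the stabilizer of the flag, $K$ is compact, and $Z\cong\mathbb R^l$ consists of the positive dilations of the $W_i/W_{i-1}$.

Choose a Witt decomposition adapted to the flag and to this Levi factor. Equip its summands with the given metrics and their duals, and declare them orthogonal. This defines a point $o\in\mathscr X$ fixed by $K$, and $F=Z\cdot o$ is a flat. Let $z_s\in Z$ act on $W_i/W_{i-1}$ by $s^{l+1-i}$. For $x\in U$, the matrix $z_sxz_s^{-1}$ is polynomial in $s$ and equals $1$ at $s=0$.

Let $\bar\phi$ be the projection of $\phi$ to $K\times Z$. Since $F$ and $U$ are contractible, there are a smooth $\bar\phi$-equivariant map $f_0:\widetilde N\to F$ and a smooth map $v:\widetilde N\to U$ with
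$$v(\gamma x)=\phi(\gamma)v(x)\bar\phi(\gamma)^{-1}.$$
Put $v_s=z_svz_s^{-1}$ and $f_s=v_sf_0$. The map $f_s$ is equivariant for $z_s\phi z_s^{-1}$, so $z_s^{-1}f_s$ defines a splitting $J_s$ of $E$. The gauge transformation $v_s^{-1}z_s$ identifies $(E,J_s)$ with the bundle of $\bar\phi$, equipped with the splitting $f_0$ and the flat connection $d+v_s^{-1}dv_s$. This proves (1).

For (2), take $b$ invariant under $P$. Then $a_{J_s}=f_s^*(\kappa'+b-u)$, and $f_s\to f_0$ smoothly on compact sets. Along $F$ the form $\theta$ takes values in the Lie algebra of $Z$, so $\theta\wedge\theta=0$. Thus $\kappa$ and $\kappa'$ vanish on $F$, and $a_{J_s}$ converges on each simplex to
$$a_0=f_0^*(b-u).$$

We claim that $a_0$ is a coboundary. The geodesic symmetry $w$ at $o$ is an element of $G$. It commutes with $K$ and inverts $Z$. The group $(K\times Z)\langle w\rangle$ is amenable. Replacing $b$ by a bounded primitive invariant under this group changes $a_0$ by a coboundary.

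After this replacement, $(b-u)|_F$ is a continuous cocycle of odd degree $k-1$ on $F\cong\mathbb R^l$. It is invariant under translations and under $-1$. By van Est's theorem, the translation-invariant continuous cochains have cohomology $\Lambda^*(\mathbb R^l)^*$, on which $-1$ acts by $-1$ in odd degrees. So $(b-u)|_F$ has a translation-invariant primitive. Since $K\times Z$ acts on $F$ by translations, the claim follows.

Finally, $f_s^*\kappa$ is exact and tends to $0$ smoothly. Hodge theory gives primitives $\alpha'_s\to0$. By the claim, the periods of the cocycle $a_{J_s}-\alpha'_s$ tend to $0$, and so does its harmonic representative. Adding this representative to $\alpha'_s$ gives the required form. ∎

**Corollary 3.4.** *Modulo exact forms, $\alpha_J$ is independent of $u$. Hence the number (3.2) is independent of the bounded representative and is linear in $\kappa$.*

*Proof.* The difference of two choices of $(u,b)$ is a choice for $\kappa=0$. For it, $a_J$ is the pull-back of an invariant cocycle, so its cohomology class is independent of $J$. By Lemma 3.3(2), this real class vanishes on a finite covering. It therefore vanishes on $N$. ∎

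### 3.5. Proof of Theorem 1(3)

Take $\kappa=\omega$, degree by degree. By (3.2), it suffices to prove that
$$\xi^{(2)}(N,E)=\int_NL(g)\wedge\alpha_J\tag{3.3}$$
whenever the holonomy is amenable. Both sides are multiplicative under finite coverings, so we may assume that Lemma 3.3 holds on $N$ itself. Put
$$R(N)=\int_NL(g)\wedge\alpha_J-\xi(N,E).$$

This number is independent of $J$. Indeed, on $[0,1]\times N$ we have $s=0$. The number (3.2) vanishes there too, as one sees by using a product splitting. Comparing (0.2) and (3.2) for a path of splittings proves the assertion.

Let $(N_j)$ be a cofinal tower. Then (3.3) is equivalent to $R(N_j)=o(d_j)$.

Fix $j$, compute $R(N_j)$ with $J_s$, and let $s\to0$. The integral tends to $0$. In a smooth family of operators, the eta invariant is continuous apart from the contribution of eigenvalues tending to zero [APS, III]. Here the number of nonzero eigenvalues tending to zero is $b_*(N_j;\overline E)-b_*(N_j;E)$. Hence
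$$|R(N_j)|\le|\xi(N_j,\overline E)|+b_*(N_j;\overline E)-b_*(N_j;E).$$
The difference of Betti numbers is $o(d_j)$ by (2.1).

The flat automorphism $(1,-1)$ of $V\oplus V'$ preserves $h$ and reverses $\Omega$. So this summand has eta invariant zero, and
$$\xi(N_j,\overline E)=\rho^{\mathrm{APS}}(N_j,E_+)-\rho^{\mathrm{APS}}(N_j,E_-).$$
This is $o(d_j)$ by Lemma 2.3. The proof of Theorem 1 is complete. ∎

## 4. The rho invariant

The computation of $\rho$ rests on a reduction formula for signatures, which we apply to the cobordism of Subsection 3.1.

### 4.1. Isotropic reduction

**Lemma 4.1.** *Let $X$ be a manifold of dimension $2m$ with boundary $N$. Let $W\subset E$ be a flat isotropic subbundle over $X$, and let $E_0=W^\perp/W$. Then*
$$\operatorname{sign}(X,E)=\operatorname{sign}(X,E_0)+\operatorname{sign}\beta_W(N).$$

*Proof.* Represent relative classes by closed forms whose pull-back to $N$ vanishes. Let $U\subset H^m(X,N;E)$ and $U_0\subset H^m(X,N;E_0)$ be the images of $H^m(X,N;W^\perp)$. The two intersection forms pull back to the same form, so $\operatorname{sign}U=\operatorname{sign}U_0$. By (1.1), it suffices to prove
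$$\operatorname{sign}U^\perp-\operatorname{sign}U_0^\perp=\operatorname{sign}\beta_W.\tag{4.1}$$
The form $\Omega$ pairs $W^\perp$ perfectly with $E/W$. By Poincaré–Lefschetz duality, $U^\perp$ and $U_0^\perp$ consist of the classes which vanish in $H^m(X;E/W)$.

Let $\delta:H^{m-1}(N;E/W)\to H^m(N;W)$ be the connecting map. Let $\bar x$ denote the image of a class $x$ in $H^{m-1}(N;E/W^\perp)$. Put
$$I=\operatorname{im}\big(H^m(X;W)\to H^m(N;W)\big),\qquad K=\delta^{-1}I,$$
$$I'=\operatorname{im}\big(H^{m-1}(X;E/W^\perp)\to H^{m-1}(N;E/W^\perp)\big),\qquad K'=\{x:\bar x\in I'\}.$$

An element of $U^\perp$ is represented by $w-dx$, where $w$ is closed and $W$-valued, and $dx=w$ on $N$. The classes $[x|_N]$ which occur are exactly those of $K$. By Stokes' theorem,
$$Q(w-dx,\,w'-dx')=-\varepsilon\int_N\Omega(x\wedge w')=\beta_W(x,x').$$
Hence $\operatorname{sign}U^\perp=\operatorname{sign}K$.

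An element of $U_0^\perp$ is represented by $dz$ modulo $W$. Here $z$ is $E$-valued, and $dz$ is $W^\perp$-valued on $X$ and $W$-valued on $N$. The classes $[z|_N]$ which occur are exactly those of $K'$, and
$$\varepsilon\int_X\Omega(dz\wedge dz')=-\beta_W(z,z').$$
Hence $\operatorname{sign}U_0^\perp=-\operatorname{sign}K'$.

Up to the factor $-\varepsilon$, the number $\beta_W(x,y)$ is the duality pairing of $\bar x$ with $\delta y$. So $x\in K^\perp$ if and only if $\bar x$ annihilates $I\cap\operatorname{im}\delta$. The annihilator of $I$ is $I'$. The annihilator of $\operatorname{im}\delta=\ker(H^m(N;W)\to H^m(N;E))$ is the image of $H^{m-1}(N;E)$. It follows that
$$K^\perp=K'+\ker\delta.$$
Since $\ker\delta$ lies in the radical of $\beta_W$, formula (1.1) gives $\operatorname{sign}\beta_W=\operatorname{sign}K+\operatorname{sign}K'$. This is (4.1). ∎

### 4.2. Proof of Theorem 2

Item (1) holds for $\xi$, hence for $\rho$. Item (2) follows from Lemma 2.3.

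For (3), subtract the identities (3.1) for $E$ and for $E_0=W^\perp/W$. The two bundles have the same value of $p-q$. By Lemma 4.1, applied to $Y$ and $Y'$, the difference of the right sides is
$$\operatorname{sign}\beta_W(N)-\frac{\operatorname{sign}\beta_W(N')}{\deg(N'/N)}.$$
The rank of $\beta_W$ is at most that of the connecting map $\delta$. Along any tower trivializing $E$, the long exact sequence and (2.1) therefore give
$$|\operatorname{sign}\beta_W(N_j)|\le b_*(N_j;W)+b_*(N_j;E/W)-b_*(N_j;E)=o(d_j).\tag{4.2}$$
Passing to the limit proves (3).

The formula in (4) follows from (1)–(3) and Lemma 3.2. Since $\xi^{(2)}$ is multiplicative, $\rho(N,E)-\rho(N',E)/\deg(N'/N)$ is the left side of (3.1). ∎

### 4.3. The circle

For $m=1$ our invariant is the class function of [KPW]. Indeed, Theorem 1 and (0.1), applied to a pair of pants, show that their difference is a homomorphism $G\to\mathbb R$. It is bounded, so it is zero.

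As a check on signs, let the holonomy be a unipotent Jordan block $\exp(2\pi B)$ of size $2k$, with cyclic vector $e$. Take $W=\operatorname{im}B^k$, so that $W^\perp=W$. In the conventions of [KPW], the space $H^0(S^1;E/W)$ is spanned by $x(t)=\exp(-tB)(iB)^{k-1}e$, and
$$\beta_W(x,x)=-2\pi\,\Omega\big((iB)^{2k-1}e,e\big).$$
Thus Theorem 2(3) recovers the value found in [KPW, Theorem 2(4)].

## 5. Milnor–Wood type inequality

We prove Theorem 3. The inequality will come from applying the $L^2$-signature formula to tensor powers of $E$.

### 5.1. The Toledo invariant as an $L^2$-signature

Let $(M_j)$ be a cofinal tower. By Theorem 1,
$$\frac{s(M_j,E)}{d_j}=\mathcal T(M,E)+\sum_{N\subset\partial M}\frac{\rho(N_j,E)}{\deg(N_j/N)},$$
where $(N_j)$ is the tower induced on $N$. This tower trivializes $E$, but it need not be cofinal. We must show that the last terms tend to $0$.

Take $W$ from Lemma 3.2 for the holonomy of $N$. Its stabilizer $\pi'\subset\pi_1N$ has finite index. Write $\phi$ in a basis adapted to $W$. The entries of $\phi(\pi_1M)$ generate a finitely generated subring of $\mathbb C$.

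For each nontrivial coset $\gamma\pi'$, choose a nonzero entry in the lower left block of $\phi(\gamma)$. The ring has a finite residue field in which none of these finitely many entries vanishes. The corresponding congruence subgroup of $\pi_1M$ pulls back to a subgroup of $\pi'$. Hence $\pi_1N_j$ preserves $W$ for large $j$.

Its image in $\mathrm U(W^\perp/W)$ has a relatively compact subgroup of finite index, so it is relatively compact. Theorem 2(1)–(3), Lemma 2.3 and (4.2) now give $\rho(N_j,E)=o(\deg(N_j/N))$. This proves the formula of Theorem 3. Homotopy invariance follows because each $s(M_j,E)$ is a homotopy invariant of the pair.

### 5.2. The inequality

Put $b=b_m^{(2)}(M)$, and assume $p\ge q$. If $q=0$, then $\omega=0$ and $\mathcal T=0$. Let $q\ge1$. Formula (2.1) gives
$$|\operatorname{sign}^{(2)}(M,F)|\le\operatorname{rank}(F)\,b\tag{5.1}$$
for every flat Hermitian bundle $F$. Hence $|\mathcal T|\le2pb$, which suffices if $p-q<4mq$.

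Otherwise put $\nu=\lfloor(p-q)/(4mq)\rfloor\ge1$. The bundle $E^{\otimes j}$ has amenable boundary holonomy, and its Chern character form is
$$\kappa_j=(p-q+\omega)^j-(p-q)^j.$$
The tensor power induces a totally geodesic map of symmetric spaces, which respects barycenters. So the cochains of Subsection 3.3 for $E^{\otimes j}$ pull back to admissible choices for $\kappa_j$. By Theorem 1(3), Corollary 3.4 and Subsection 5.1,
$$P(j):=\frac{\operatorname{sign}^{(2)}(M,E^{\otimes j})}{(p-q)^j}=\operatorname{sign}^{(2)}(M)+\sum_{l=1}^m\binom jl\frac{\langle L(M)\cup[\omega^l]_\phi,[M,\partial M]\rangle}{(p-q)^l}.$$
Thus $P$ is a polynomial of degree at most $m$, and $\mathcal T=(p-q)(P(1)-P(0))$.

By (5.1), $|P(j)|\le b\,e^{2qj/(p-q)}$ for all integers $j\ge0$. In particular,
$$|P(\nu l^2)-P(0)|\le2b\,e^{l^2/(2m)}.$$
Interpolate $P-P(0)$ at the nodes $\nu l^2$, $0\le l\le m$. For $l\ge1$, the value at $1$ of the $l$-th Lagrange polynomial has modulus at most
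$$\frac1{\nu l^2}\prod_{\substack{1\le k\le m\\k\ne l}}\frac{k^2}{|k^2-l^2|}=\frac2{\nu l^2}\prod_{k=1}^l\Big(1-\frac l{m+k}\Big)\le\frac2{\nu l^2}\,e^{-l^2/(2m)}.$$
Therefore $|P(1)-P(0)|\le2\pi^2b/(3\nu)$. Since $p-q\le8mq\nu$ and $16\pi^2/3<53$, Theorem 3 follows. ∎

**Remark 5.1.** Amenability is needed for this inequality. Let $m\ge4$ be even. Start from the boundary connected sum of $r$ copies of $S^1\times D^{2m-1}$, with free generators $g_1,\dots,g_r$. Attach one $m$-handle along a null-homotopic sphere, so that the equivariant intersection form is $2r+2+\sum_i(g_i+g_i^{-1})$, as in [Wa, proof of Theorem 5.8].

The resulting manifold has $\pi_1\partial M\cong\pi_1M$. So a cofinal tower is cofinal on the boundary, and $\mathcal T=\lim s(M_j,E)/d_j$ for every $E$. Also $b_m^{(2)}(M)=\operatorname{sign}^{(2)}(M)=1$.

Take $(p,q)=(2r-1,1)$ and a basis of isotropic vectors $v_i,w_i$ with $\Omega(v_i,w_i)=1$. Let $\phi(g_i)$ act by $t$ on $v_i$, by $t^{-1}$ on $w_i$, and trivially on their orthogonal complement. Use the coordinates $\Omega(\cdot,v_i)$, $\Omega(\cdot,w_i)$. As $t\to\infty$, the twisted intersection form of $M_j$, divided by $t$, converges uniformly in $j$ to a sum of blocks $\left(\begin{smallmatrix}0&g_i\\g_i^{-1}&0\end{smallmatrix}\right)$. For large $t$ all these signatures vanish, and $\mathcal T=2-2r$. Thus $\mathcal T$ is unbounded, although $\min\{p,q\}=b_m^{(2)}(M)=1$.

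## 6. Surface group representations in $\mathrm{Spin}_0(k,2)$ and the exceptional groups

We prove Theorem 4. Let $\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition. The center of $\mathfrak k$ grades each irreducible summand of $V$ by levels $0,1,\dots$, starting from the highest weight, and $\mathfrak p$ shifts the level by one. Let $J=(-1)^j$ on level $j$, and let $h$ be a metric invariant under the compact real form. Then $\Omega=h(J\cdot,\cdot)$ is an invariant Hermitian form.

The second continuous bounded cohomology of the group is spanned by its Kähler class (see [BIW]). So the Kähler class of $\mathrm U(V,\Omega)$ pulls back to $c$ times this class, for some $c$. By (0.1) it remains to find $c$.

Restrict to the subgroup $\mathrm{SU}(1,1)$ of the highest root. Its orbit is a holomorphic disc of curvature $-1$. Under this subgroup, $V$ is an orthogonal sum of trivial and standard representations. A standard summand whose top vector has level $j$ contributes $(-1)^j$ to $c$, up to an overall sign.

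* The spin representation has two levels. A quarter of its weights $(\pm\frac12,\dots,\pm\frac12)$ take the value $1$ on the coroot, and they all have level $0$. Thus $|c|=\frac14\dim V$.
* The $27$-dimensional representation, or its dual, has levels of dimensions $1,16,10$. It contains six standard summands, one starting at level $0$ and five at level $1$. Thus $|c|=4$.
* The $56$-dimensional representation has levels of dimensions $1,27,27,1$. It contains twelve standard summands, of which $1,10,1$ start at levels $0,1,2$. Thus $|c|=8$.

Replacing $\Omega$ by $-\Omega$ if necessary makes $c$ positive. ∎
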